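\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}

\begin{document}
\title[A short proof of stability for the Sobolev inequality]{A short proof of the optimal-order stability of the fractional Sobolev inequality and of the log-Sobolev inequality on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Lu and Tang proved that the stability constant of the Sobolev inequality of order $s\in(0,1)$ in dimension $n$ has size $s/n$. We give a short proof of their theorem with an explicit constant. The local estimate comes from one truncation and the arithmetic-geometric mean inequality. For the global estimate we maximize a subcritical norm over a convex set, and a second variation shows that the maximizer lies in the region where the local estimate applies. No rearrangement, flow, concentration-compactness or duality is used, and all dimensions and sign-changing functions are treated at once. The proof also covers $s=1$, which is the theorem of Dolbeault, Esteban, Figalli, Frank and Loss. As consequences we recover the stability of the Hardy-Littlewood-Sobolev inequality and of Beckner's log-Sobolev inequality on the sphere.
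\end{abstract}

\maketitle

\section{Introduction}

Let $0<s<n/2$ and $q=\frac{2n}{n-2s}$. Every $U\in\dot H^s(\mathbb R^n)$ satisfies the sharp Sobolev inequality
\begin{equation}\label{sobR}
\|(-\Delta)^{s/2}U\|_{L^2}^2\geq \mathcal S_{s,n}\|U\|_{L^q}^2,\qquad
\mathcal S_{s,n}=\frac{\Gamma(\frac n2+s)}{\Gamma(\frac n2-s)}\,|\Sn|^{2s/n}.
\end{equation}
This is due to Aubin \cite{Au} and Talenti \cite{Ta} for $s=1$ and to Lieb \cite{Li} in general. Stereographic projection turns \eqref{sobR} into
\begin{equation}\label{sobS}
\|A_{2s}^{1/2}u\|_{L^2}^2\geq \mathcal S_{s,n}\|u\|_{L^q}^2,\qquad u\in H^s(\Sn),
\end{equation}
where $A_{2s}$ multiplies spherical harmonics of degree $l$ by $\Gamma(l+\frac n2+s)/\Gamma(l+\frac n2-s)$; see Beckner \cite{Be1993}. Functions are real-valued throughout, and $\|\cdot\|_{L^p}$ on the sphere refers to the surface measure $d\omega$. The optimizers of \eqref{sobS} form the set
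\[
M_s=\{cv_\xi: c\in\mathbb R,\ \xi\in\mathbb R^{n+1},\ |\xi|<1\},\qquad
v_\xi(\omega)=\Big(\frac{\sqrt{1-|\xi|^2}}{1-\xi\cdot\omega}\Big)^{\frac{n-2s}2}.
\]
We use this notation for $s=0$ as well. At that endpoint Beckner \cite{Be1997} obtained the following inequality.

\medskip
\noindent\textbf{Theorem A.} \emph{Let $C_n=\frac{4\pi^{n/2}}{n\Gamma(n/2)}$. Then}
\[
LS(u):=\iint\frac{|u(\omega)-u(\eta)|^2}{|\omega-\eta|^n}\,d\omega\, d\eta-C_n\int u^2\ln\frac{u^2|\Sn|}{\|u\|_{L^2}^2}\,d\omega\geq0
\]
\emph{for all $u\in L^2(\Sn)$ for which the double integral is finite, with equality on $M_0$.}
\medskip

The stability problem, posed by Brezis and Lieb \cite{BrLi}, asks for a lower bound on the deficit in terms of the distance to the optimizers. Let $C_{n,s}$ be the largest constant such that
\begin{equation}\label{stab}
\|A_{2s}^{1/2}u\|_{L^2}^2-\mathcal S_{s,n}\|u\|_{L^q}^2\geq C_{n,s}\inf_{h\in M_s}\|A_{2s}^{1/2}(u-h)\|_{L^2}^2
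\end{equation}
for all $u\in H^s(\Sn)$. Bianchi and Egnell \cite{BiEg} proved $C_{n,1}>0$, and Chen, Frank and Weth \cite{CFW} proved $0<C_{n,s}\leq\frac{4s}{n+2s+2}$ for all $0<s<n/2$. These arguments give no effective lower bound. The first bound of the right order is due to Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL}.

\medskip
\noindent\textbf{Theorem B.} \emph{The quantity $nC_{n,1}$, $n\geq3$, is bounded below by an explicit positive constant.}
\medskip

Chen, Lu and Tang \cite{CLT} then settled the fractional case. They treated the orders $s\geq1$ by a different method in \cite{CLT2}.

\medskip
\noindent\textbf{Theorem C.} \emph{The quantity $\frac ns C_{n,s}$ is bounded below by a positive constant when $0<s<1$ and $n\geq3$, and when $0<s<\frac16$ and $n\geq1$.}
\medskip

The proof in \cite{CLT} starts, like that in \cite{DEFFL}, from a local estimate for nonnegative functions. It cuts the perturbation into three ranges and uses dimension-free bounds on spherical harmonics. This estimate is then transferred to the Hardy-Littlewood-Sobolev (HLS) inequality, made global by competing symmetries and a continuous rearrangement as in \cite{CLT1}, extended to sign-changing functions, and transferred back. Low dimensions need a separate argument. Later work on related inequalities also goes from local to global along a path that ends at or near an optimizer: the CR Yamabe flow in \cite{CLTW}, symmetrization and an inverse map in \cite{LW}, and polarizations in \cite{ZZ}.

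Our purpose is to give a direct proof of Theorems B and C, in the following form.

\begin{theorem}\label{main}
Let $n\geq1$, $0<s\leq1$ and $2s<n$, and put
\[
\beta_{s,n}=\frac{2n}{n+2s+2}\exp\Big(-36\,\frac{n+2s+2}{n-2s}\Big).
\]
Then for every $u\in H^s(\Sn)$,
\[
\|A_{2s}^{1/2}u\|_{L^2}^2-\mathcal S_{s,n}\|u\|_{L^q}^2\geq\frac sn\,\beta_{s,n}\inf_{h\in M_s}\|A_{2s}^{1/2}(u-h)\|_{L^2}^2 .
\]
If $n\geq3$ or $s<\frac16$, then $\beta_{s,n}\geq\beta:=\frac12e^{-252}$.
\end{theorem}

\begin{remark}
By the upper bound in \cite{CFW}, the order $s/n$ cannot be improved. We have not tried to optimize $\beta$. Stereographic projection gives the same statement for \eqref{sobR}. Apart from elementary facts, the proof of Theorem \ref{main} uses only the inequality \eqref{sobS}, its conformal invariance, Rellich's theorem, and the representation \eqref{kernel} of the quadratic form of $A_{2s}$ by a positive kernel.
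\end{remark}

The proof has two parts, and each builds on earlier ideas.

In the local part we cut the perturbation by height and apply the Sobolev inequality to the tall piece. This idea is from \cite{DEFFL}, and its use for the nonlocal energy is from \cite{CLT}. We show that one cut is enough. The two pieces are recombined by the arithmetic-geometric mean inequality into a single weighted spectral gap inequality, Lemma \ref{gap}.

In the global part we reduce, as in \cite{DEFFL}, to functions in a fixed neighborhood of $M_s$, but we construct no path. The complement of that neighborhood, normalized by the energy, lies in a convex and conformally invariant set $\K$. We maximize a subcritical norm over $\K$ and show that the maximizer belongs to the neighborhood. The tool is the second variation in the directions $\omega_ju$, with which Frank and Lieb \cite{FL} identified the optimizers of the HLS inequality; see also Case \cite{Ca}. Hang and Wang \cite{HW} combined it with subcritical approximation. Those papers compute sharp constants, and as far as we know the argument has not been used before to pass from local to global stability. Selecting a competitor by an auxiliary variational problem is also reminiscent of Cicalese and Leonardi \cite{CL}.

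The other two theorems of \cite{CLT} follow quickly from Theorem \ref{main}. The first is obtained by duality, a method due to Carlen \cite{Carlen}. Let $q'=\frac{2n}{n+2s}$ and $M_{HLS}=\{cv_\xi^{q-1}:c\in\mathbb R,\ |\xi|<1\}$.

\begin{theorem}\label{hls}
Let $0<s\leq1$ and $n\geq3$, or $0<s<\frac16$ and $n\geq1$. Then for every $g\in L^{q'}(\Sn)$,
\[
\|g\|_{L^{q'}}^2-\mathcal S_{s,n}\|A_{2s}^{-1/2}g\|_{L^2}^2\geq\frac{\beta}{40}\,\frac sn\inf_{h\in M_{HLS}}\|g-h\|_{L^{q'}}^2 .
\]
\end{theorem}

The second is obtained by letting $s\to0$, as in \cite{Be1997,CLT}.

\begin{theorem}\label{log}
For every $n\geq1$ and every $u$ as in Theorem A,
\[
LS(u)\geq\frac\beta2\,C_n\inf_{h\in M_0}\|u-h\|_{L^2}^2 .
\]
\end{theorem}

Section 2 contains the local estimate, and Section 3 completes the proof of Theorem \ref{main}. Theorems \ref{hls} and \ref{log} are derived in Section 4. Section 5 proves an elementary lemma used in Sections 2 and 3.

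\section{Local stability in a neighborhood of explicit size}

\subsection{Notation and statement}
From now on $n$ and $s$ are as in Theorem \ref{main}. The norms $\|\cdot\|_p$, and integrals written without a measure, refer to the uniform probability measure $\sigma$ on $\Sn$. Put
\[
\theta=q-2=\frac{4s}{n-2s},\qquad \kappa=\frac{2s}{n+2s+2}.
\]
If $u_l$ denotes the component of $u$ of degree $l$, let
\[
\E(u,w)=\sum_{l\geq0}\lambda_l\int u_lw_l,\qquad \lambda_l=\prod_{j=0}^{l-1}\frac{n+2s+2j}{n-2s+2j},
\]
and $\E(u)=\E(u,u)$. The $\lambda_l$ increase, and
\begin{equation}\label{eig}
\lambda_0=1,\qquad\lambda_1=1+\theta=q-1,\qquad \frac{\lambda_1}{\lambda_2}=1-2\kappa,\qquad\lambda_2\leq\lambda_1^2\leq e^{2\theta}.
\end{equation}
After division by $|\Sn|\,\Gamma(\frac n2+s)/\Gamma(\frac n2-s)$, the inequalities \eqref{sobS} and \eqref{stab} become
\[
\|u\|_q^2\leq\E(u)\qquad\text{and}\qquad\E(u)-\|u\|_q^2\geq C_{n,s}\,d(u)^2,
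\]
where $d(u)^2=\inf_{h\in M_s}\E(u-h)$.

We recall the conformal invariance (see \cite{Be1993,CFW}). If $\Phi$ is a M\"obius transformation of $\Sn$ with Jacobian $J_\Phi$, the map $u\mapsto u_\Phi=J_\Phi^{1/q}\,u\circ\Phi$ preserves $\E$ and $\|\cdot\|_q$. The orbit of the constant $1$ is $\{v_\xi:|\xi|<1\}$. For each $\xi$ choose $\Phi$ with $J_\Phi^{1/q}=v_\xi$, and write $u^\xi=u_{\Phi^{-1}}$. Invariance and a change of variables give
\begin{equation}\label{conf}
\E(u,v_\xi)=\int u^\xi=\int u\,v_\xi^{q-1},\qquad \int|u^\xi|^p=\int|u|^p\,v_\xi^{q-p}\quad(1\leq p\leq q).
\end{equation}
Note that $v_\xi=1+\frac nq\,\xi\cdot\omega+O(|\xi|^2)$ as $\xi\to0$. Since $\E(v_\xi)=1$, minimizing $\E(u-cv_\xi)$ over $c$ shows that
\begin{equation}\label{dist}
d(u)^2=\E(u)-m(u)^2,\qquad m(u):=\sup_{|\xi|<1}|\E(u,v_\xi)|.
\end{equation}
Thus $m$ is a conformally invariant seminorm with $|\int u|\leq m(u)\leq\E(u)^{1/2}$. The supremum is attained. Indeed, $v_\xi^{q-1}$ has norm one in $L^{q'}(\sigma)$ and tends to zero in measure as $|\xi|\to1$, so it tends to zero weakly.

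Here is the local estimate. It requires no sign condition.

\begin{lemma}\label{local}
Let $L=6\theta/\kappa=12\,\frac{n+2s+2}{n-2s}$ and $\delta=e^{-3L}$. If $u\in H^s(\Sn)$ and $d(u)^2\leq\delta\,\E(u)$, then
\[
\E(u)-\|u\|_q^2\geq\kappa\, d(u)^2 .
\]
\end{lemma}

We deduce it from the following weighted form of the spectral gap.

\begin{lemma}\label{gap}
Let $L>0$ and $\varepsilon=e^{-L-2}/(L+1)$. If $r\in H^s(\Sn)$ is orthogonal to $1,\omega_1,\dots,\omega_{n+1}$ and $\|r\|_q\leq\varepsilon$, then
\[
\E(r)\geq\lambda_2\,e^{-6\theta/L}\int(1+|r|)^\theta r^2 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{local}]
We may assume $u\neq0$, so that $m(u)^2\geq(1-\delta)\E(u)>0$. Replacing $u$ by a multiple of a suitable $u^\xi$, we arrange that $\int u=m(u)=1$. Then $\xi\mapsto\int uv_\xi^{q-1}$ is maximal at $\xi=0$, which gives $\int u\,\omega_j=0$ for all $j$. Hence $r=u-1$ is orthogonal to $1,\omega_1,\dots,\omega_{n+1}$, and $\E(u)=1+\E(r)$, $d(u)^2=\E(r)$. Since $L\geq12$, we have $2e^4(L+1)^2\leq e^L$, and so
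\[
\|r\|_q^2\leq\E(r)\leq\frac{\delta}{1-\delta}\leq2e^{-3L}\leq\varepsilon^2 .
\]
By Taylor's formula, $|1+r|^q\leq1+qr+\frac q2\lambda_1(1+|r|)^\theta r^2$. We integrate, use $(1+x)^{2/q}\leq1+\frac2qx$, and apply Lemma \ref{gap} and \eqref{eig}:
\[
\|u\|_q^2\leq1+\lambda_1\int(1+|r|)^\theta r^2\leq1+(1-2\kappa)e^{\kappa}\,\E(r)\leq1+(1-\kappa)\E(r).
\]
The last step uses $1-2\kappa\leq(1-\kappa)^2$ and $(1-\kappa)e^\kappa\leq1$. This is the assertion.
\end{proof}

\subsection{The weighted spectral gap}
The restriction $s\leq1$ enters only through the next lemma, which is proved in Section 5. Part (a) is needed now and part (b) in Section 3.

\begin{lemma}\label{aux}
Let $u\in H^s(\Sn)$.

{\rm(a)} If $F,G$ are nondecreasing Lipschitz functions, then $F(u),G(u)\in H^s(\Sn)$ and $\E(F(u),G(u))\geq\int F(u)G(u)$.

{\rm(b)} $\sum_{j=1}^{n+1}\E(\omega_ju)\leq\E(u)+\theta\|u\|_2^2$.
\end{lemma}

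\begin{proof}[Proof of Lemma \ref{gap}]
Let $a=\max\{-1/L,\min\{r,1/L\}\}$ and $b=r-a$. Both are nondecreasing Lipschitz functions of $r$, so Lemma \ref{aux}(a) gives
\begin{equation}\label{split}
\E(r)\geq\E(a)+2\int ab+\E(b).
\end{equation}
Let $\Pi$ be the orthogonal projection onto harmonics of degree at most one. Since $\Pi a=-\Pi b$,
\begin{equation}\label{low}
\E(a)\geq\lambda_2\|a\|_2^2-(\lambda_2-1)\|\Pi a\|_2^2\geq\lambda_2\|a\|_2^2-(\lambda_2-1)\|b\|_2^2 .
\end{equation}
Put $W=e^{L\theta}(1+|r|)^\theta\geq1$. Where $b\neq0$ we have $1+|r|\leq(L+1)|r|$, and hence $\lambda_2W\leq(|r|/\varepsilon)^\theta$ by \eqref{eig}. The H\"older and Sobolev inequalities yield
\begin{equation}\label{high}
\int\lambda_2Wb^2\leq\big(\|r\|_q/\varepsilon\big)^\theta\|b\|_q^2\leq\E(b).
\end{equation}
Since $\lambda_2W-(\lambda_2-1)\geq W$, the estimates \eqref{split}--\eqref{high} combine to
\[
\E(r)\geq\int\big(\lambda_2a^2+2ab+Wb^2\big).
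\]

It remains to bound the integrand. At each point write $a=(1-t)r$ and $b=tr$ with $0\leq t<1$. The arithmetic-geometric mean inequality with weights $(1-t)^2$, $2t(1-t)$, $t^2$ gives
\[
\lambda_2a^2+2ab+Wb^2\geq\lambda_2^{(1-t)^2}W^{t^2}r^2 .
\]
Finally, $\ln\lambda_2\leq2\theta$ and $(1-t^2)\ln(1+|r|)\leq2(1-t)|r|=2|a|\leq2/L$. Therefore
\begin{align*}
\ln\frac{\lambda_2(1+|r|)^\theta}{\lambda_2^{(1-t)^2}W^{t^2}}
&=(2t-t^2)\ln\lambda_2+\theta(1-t^2)\ln(1+|r|)-\theta Lt^2\\
&\leq\theta\Big(4t-Lt^2+\frac2L\Big)\leq\frac{6\theta}L .\qedhere
\end{align*}
\end{proof}

\section{Global stability of the fractional Sobolev inequality}

We now prove Theorem \ref{main}. With $\delta$ as in Lemma \ref{local}, let
\[
\K=\{u\in H^s(\Sn):\ \E(u)\leq1,\ m(u)^2\leq1-\delta\}.
\]
The main task is to show that
\begin{equation}\label{claim}
\|w\|_q^2\leq1-\kappa\delta\qquad\text{for all }w\in\K.
\end{equation}
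There are four steps.

\medskip
\emph{Step 1. A balanced maximizer.} Fix $p\in(2,q)$ so close to $q$ that
\begin{equation}\label{p}
\frac{p-2}{q-2}>1-\delta\Big(1-\frac1{\lambda_1}\Big).
\end{equation}
The set $\K$ is bounded, closed and convex, and $H^s(\Sn)$ embeds compactly in $L^p$. Hence $\|\cdot\|_p$ attains its maximum on $\K$ at some $u\neq0$. Since $\K$ is conformally invariant, \eqref{conf} shows that $\xi\mapsto\int|u|^pv_\xi^{q-p}$ is maximal at $\xi=0$. Differentiating there and using $p\neq q$, we find that the probability measure $d\nu=|u|^p\,d\sigma/\|u\|_p^p$ satisfies
\begin{equation}\label{bal}
\int\omega_j\,d\nu=0,\qquad j=1,\dots,n+1.
\end{equation}

\medskip
\emph{Step 2. The maximizer satisfies $m(u)^2=1-\delta$.} Suppose instead that $m(u)^2<1-\delta$. Then $\E(u)=1$, since otherwise a larger multiple of $u$ would lie in $\K$. By continuity of $m$, we have $w/\E(w)^{1/2}\in\K$ for all $w$ near $u$ in $H^s$. For such $w$,
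\[
\|w\|_p^2/\|u\|_p^2\leq\E(w).
\]
Take $w=(1+t\omega_j)u$ with $|t|$ small, and expand the left side using \eqref{bal}:
\[
1+(p-1)t^2\int\omega_j^2\,d\nu+O(|t|^3)\leq1+2t\,\E(u,\omega_ju)+t^2\E(\omega_ju).
\]
Adding the inequalities for $t$ and $-t$ and letting $t\to0$ gives $(p-1)\int\omega_j^2\,d\nu\leq\E(\omega_ju)$. We sum over $j$ and apply Lemma \ref{aux}(b) to get $p-1\leq1+\theta\|u\|_2^2$, that is,
\[
\|u\|_2^2\geq\frac{p-2}{q-2}.
\]
On the other hand, the mean $\bar u=\int u$ satisfies $\bar u^2\leq m(u)^2\leq1-\delta$. Since $\E(u)=1$, the expansion in spherical harmonics gives
\[
\|u\|_2^2\leq\bar u^2+\frac{1-\bar u^2}{\lambda_1}\leq1-\delta\Big(1-\frac1{\lambda_1}\Big).
\]
These two bounds contradict \eqref{p}.

\medskip
\emph{Step 3. Proof of \eqref{claim}.} By Step 2, $m(u)^2\geq(1-\delta)\E(u)$, which by \eqref{dist} means $d(u)^2\leq\delta\,\E(u)$. So Lemma \ref{local} applies to $u$. For every $w\in\K$ it gives
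\[
\|w\|_p^2\leq\|u\|_p^2\leq\|u\|_q^2\leq(1-\kappa)\E(u)+\kappa\,m(u)^2\leq1-\kappa\delta .
\]
Keeping $w$ fixed and letting $p\uparrow q$, we obtain \eqref{claim}.

\medskip
\emph{Step 4. Conclusion.} Let $\E(w)=1$. If $d(w)^2\leq\delta$, Lemma \ref{local} applies. Otherwise $w\in\K$, and \eqref{claim} gives $\E(w)-\|w\|_q^2\geq\kappa\delta\geq\kappa\delta\,d(w)^2$. In both cases the stability inequality holds with the constant $\kappa\delta=\frac sn\beta_{s,n}$.

Finally, $n+2s+2\leq4n$ always. The ratio $\frac{n+2s+2}{n-2s}$ is at most $7$ if $n\geq3$, and at most $5$ if $s<\frac16$. In these cases $\beta_{s,n}\geq\frac12e^{-252}$, and Theorem \ref{main} is proved.\qed

\section{Stability of the HLS and log-Sobolev inequalities on the sphere}

\begin{proof}[Proof of Theorem \ref{hls}]
Let $c=\beta s/n\leq1$ and normalize $\|g\|_{q'}=1$. Define $w\in H^s(\Sn)$ by $\E(w,\varphi)=\int g\varphi$ for all $\varphi\in H^s(\Sn)$, and put $I=\E(w)$, $m=m(w)$. After division by $|\Sn|^{1+2s/n}$, the assertion reads
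\[
1-I\geq\frac c{40}\inf_{h\in M_{HLS}}\|g-h\|_{q'}^2.
\]
We have $I=\int gw\leq\|w\|_q\leq I^{1/2}$, so $m^2\leq I\leq1$. By Theorem \ref{main},
\[
c\,(I-m^2)\leq I-\|w\|_q^2\leq I-I^2\leq1-I .
\]
Hence $1-m^2\leq\frac2c(1-I)$.

Changing the sign of $g$ if necessary, choose $\xi$ with $\int gv_\xi=m$, and let $h=v_\xi^{q-1}$. Then $\|h\|_{q'}=1$ and $\|\frac{g+h}2\|_{q'}\geq\int\frac{g+h}2v_\xi=\frac{1+m}2\geq m$. We use the uniform convexity inequality of \cite{BCL},
\[
\|x\|_{q'}^2+(q'-1)\|y\|_{q'}^2\leq\tfrac12\big(\|x+y\|_{q'}^2+\|x-y\|_{q'}^2\big),
\]
which holds since $1<q'\leq2$. With $x=\frac{g+h}2$ and $y=\frac{g-h}2$ it gives
\[
\frac{q'-1}4\,\|g-h\|_{q'}^2\leq1-m^2\leq\frac2c(1-I).
\]
In the stated range $q\leq6$, so $q'-1\geq\frac15$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{log}]
First let $u\neq0$ be smooth, and let $s\to0$. We use \eqref{kernel} and \eqref{norm} below, together with $\int|\omega-\eta|^{2-n}d\eta=2C_n$. By dominated convergence,
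\[
\frac{\E(u)-\|u\|_2^2}\theta\longrightarrow\frac1{2C_n|\Sn|}\iint\frac{|u(\omega)-u(\eta)|^2}{|\omega-\eta|^n}\,d\omega\,d\eta .
\]
Also $(\|u\|_q^2-\|u\|_2^2)/\theta\to\frac12\int u^2\ln(u^2/\|u\|_2^2)\,d\sigma$. Thus
\[
\frac{\E(u)-\|u\|_q^2}\theta\longrightarrow\frac{LS(u)}{2C_n|\Sn|}.
\]

The Jacobian $J_\xi=v_\xi^q$ does not depend on $s$, has integral one, and satisfies $v_\xi^{q-1}=J_\xi^{1/2+s/n}$. For $x>0$ and $0<\tau\leq\frac14$ we have $|x^{1/2+\tau}-x^{1/2}|\leq C\tau(1+x)$ with an absolute constant $C$. Hence $\int uv_\xi^{q-1}\to\int uJ_\xi^{1/2}$ uniformly in $\xi$, and \eqref{dist} gives
\[
d(u)^2\longrightarrow\|u\|_2^2-\sup_\xi\Big(\int uJ_\xi^{1/2}\Big)^2=\frac1{|\Sn|}\inf_{h\in M_0}\|u-h\|_{L^2}^2 .
\]
Since $s/(n\theta)\to\frac14$, dividing the inequality of Theorem \ref{main} by $\theta$ proves the result for smooth $u$.

For general $u$, average its rotations against a smooth approximate identity on $SO(n+1)$. This gives smooth functions $u_k$ that converge to $u$ in $L^2$ and, along a subsequence, almost everywhere. By convexity, the double integral of $u_k$ is at most that of $u$. The norm and the distance to $M_0$ are continuous in $L^2$, and Fatou's lemma applies to $u_k^2\ln u_k^2\geq-1/e$. So the inequality passes to the limit.
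\end{proof}

\section{Proof of Lemma \ref{aux}}

Let $0<s<1$. By the Aronszajn-Smith formula on the sphere \cite[Lemma 10]{Be2015}, there is a constant $B_{n,s}>0$ such that, with $k(\omega,\eta)=B_{n,s}|\omega-\eta|^{-n-2s}$,
\begin{equation}\label{kernel}
\E(u,w)=\int uw+\iint k(\omega,\eta)\big(u(\omega)-u(\eta)\big)\big(w(\omega)-w(\eta)\big)\,d\sigma(\omega)\,d\sigma(\eta),
\end{equation}
and $H^s(\Sn)$ consists of the $u\in L^2$ for which the right side is finite when $w=u$. Part (a) follows at once, because the increments of $F(u)$ and $G(u)$ have a nonnegative product and are bounded by multiples of those of $u$.

For (b) we use the identity behind the IMS localization formula. For $\omega,\eta\in\Sn$,
\[
\sum_j\big(\omega_ju(\omega)-\eta_ju(\eta)\big)^2=\big(u(\omega)-u(\eta)\big)^2+|\omega-\eta|^2u(\omega)u(\eta).
\]
The number $T=\int k(\omega,\eta)|\omega-\eta|^2d\sigma(\eta)$ is finite and independent of $\omega$. Since $u(\omega)u(\eta)\leq\frac12(u(\omega)^2+u(\eta)^2)$, formula \eqref{kernel} gives
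\[
\sum_j\E(\omega_ju)\leq\E(u)+T\|u\|_2^2,
\]
with equality for $u=1$. In that case the left side equals $\lambda_1=1+\theta$. Therefore
\begin{equation}\label{norm}
T=B_{n,s}\int|\omega-\eta|^{2-n-2s}\,d\sigma(\eta)=\theta,
\end{equation}
which proves (b).

If $s=1$, then $\E(u,w)=\int uw+\frac\theta n\int\nabla u\cdot\nabla w$. Part (a) follows from the chain rule, and part (b) from $\sum_j|\nabla(\omega_ju)|^2=|\nabla u|^2+nu^2$.\qed

\end{document}
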